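\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
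\newcommand{\KH}{K\!H}
\newcommand{\on}{\ \mathrm{on}\ }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Algebraic $K$-theory and Dixmier algebras]{Algebraic $K$-theory and Dixmier algebras:\\ change of group and primitive quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the algebraic $K$-theory of every Dixmier algebra for a complex semisimple group, up to a uniquely divisible summand. These algebras include the primitive quotients of enveloping algebras and the quantizations of nilpotent covers, and often have infinite global dimension. The answer is one copy of the $K$-theory of $\C$ for each simple module in category $\cO$. For a primitive quotient, the divisible summand vanishes in non-positive degrees, so the Grothendieck group of projective modules is free of finite rank in every Lie type.

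The computation rests on an extension of Merkurjev's comparison between equivariant and ordinary $K$-theory to the homotopy $K$-theory of an arbitrary associative algebra with a group action.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex semisimple group, $\fg$ its Lie algebra and $U=U(\fg)$. In \cite{Hodges}, Hodges showed that the quotient of $U$ by a regular central character has the same $K$-theory as the flag variety. The singular case was taken up by Polo \cite{Polo} and by Holland and Polo \cite{HP}, who proved Hodges' conjecture about the Grothendieck group of these quotients. All of this work concerns minimal primitive ideals. In this paper, we consider arbitrary primitive ideals and all $K$-groups.

The difficulty is that such a quotient need not have finite global dimension. The usual tools, such as Quillen's d\'evissage and his theorem on filtered rings, concern all finitely generated modules, and without regularity they do not tell us about the projective ones.

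Our methods apply to a larger class of algebras, studied by Vogan \cite{Vogan}. A {\bf Dixmier algebra} is an algebra $A$ with a homomorphism $U\to A$ which makes it a Harish-Chandra bimodule of finite length. Besides the primitive quotients of $U$, examples include the quantizations of covers of nilpotent orbits \cite{LMM}. Let $r(A)$ be the number of simple left $A$-modules whose restriction to $U$ lies in category $\cO$. When $A=U/I$, this is the number of simple highest weight modules killed by $I$.

We write $K_j$ for the $K$-groups of finitely generated projective modules, including the negative ones, and $\KH_j$ for Weibel's {\bf homotopy $K$-groups} \cite{WeibelKH}.

\begin{itheorem}\label{thA}
Let $A$ be a Dixmier algebra and $r=r(A)$. For all $j\in\Z$, we have
\[\KH_j(A)\cong K_j(\C)^{\oplus r},\qquad K_j(A)\cong K_j(\C)^{\oplus r}\oplus F_j(A),\]
where $F_j(A)$ is a $\Q$-vector space.
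\end{itheorem}

Together with Suslin's computation for $\C$ \cite{Suslin}, this determines all the torsion. The torsion subgroup of $K_j(A)$ is $(\Q/\Z)^r$ for odd $j>0$ and zero otherwise, and $K_j(A;\Z/m)$ is $(\Z/m)^r$ for even $j\geq 0$ and zero otherwise. For quotients of $U$, we can also remove the divisible summand in low degrees.

\begin{itheorem}\label{thB}
Let $A=U/I$, where $I$ is a primitive ideal, or more generally any ideal meeting the center of $U$ in finite codimension. Then:
\begin{enumerate}
\item $K_0(A)$ is a free abelian group of rank $r(A)$, and $K_j(A)=0$ for $j<0$.
\item For each finitely generated projective $A$-module $P$, there are $G$-equivariant finitely generated projective modules $X,X'$ with $P\oplus X\cong X'$ as $A$-modules.
\item $K_0(A)\cong K_0(A[t_1,\dots,t_m])$ for all $m$.
\end{enumerate}
\end{itheorem}

The range of degrees here is sharp, since $F_1(A)$ is already non-zero for a primitive quotient of $U(\mathfrak{sl}_2)$. This and other examples are in Appendix \ref{app}. We do not know whether $F_0(A)$ vanishes for every Dixmier algebra.

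Both theorems come from a comparison with equivariant modules. The equivariant modules over a Dixmier algebra form a finite length category, and we can understand them using translation functors. To get from there to ordinary modules, we prove a result which needs no hypothesis on the algebra. Let $R(G)$ be the representation ring, acting on $\Z$ through dimension.

\begin{itheorem}\label{thC}
For any associative unital $\C$-algebra $A$ with a rational action of $G$, there is a convergent spectral sequence
\[E^2_{p,q}=\Tor_p^{R(G)}\big(\Z,\KH^G_q(A)\big)\Longrightarrow \KH_{p+q}(A),\]
whose edge map is induced by forgetting the equivariant structure.
\end{itheorem}

For coherent sheaves on $G$-varieties, this spectral sequence is due to Merkurjev \cite{Merkurjev}, building on work of Panin \cite{Panin}. Its analogues for spaces and $C^*$-algebras are due to Hodgkin \cite{Hodgkin} and Rosenberg and Schochet \cite{RS}. We follow Merkurjev's outline, and pass from $G$ to a Borel subgroup $B$, then to a maximal torus $T$, and then to the trivial group.

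The middle step is the delicate one. Although $B/T$ is an affine space, it has no $B$-fixed point, so it cannot be contracted equivariantly. For this kind of reason, Hoyois \cite{Hoyois} builds invariance under such affine bundles into his definition of equivariant $\KH$ for schemes. We instead prove the invariance for Weibel's definition, with arbitrary noncommutative coefficients, using an explicit homotopy near the point at infinity. This homotopy is an equivariant form of the action of Witt vectors on Nil groups, due to Stienstra \cite{Stienstra} and Weibel \cite{WeibelNK}. The approximation by finite thickenings that goes with it also appears in Efimov's work on localizing motives \cite{Efimov}.

\section{Equivariant modules over Dixmier algebras}\label{sec:dixmier}

\subsection{The definition of Dixmier algebras}\label{sec:def}

Fix $T\subset B\subset G$, with Cartan subalgebra $\fh$, weight lattice $\Lambda$ and Weyl group $W$. For $\nu\in\fh^*$, let $M(\nu)$ be the Verma module of highest weight $\nu-\rho$. Let $\fm_\nu$ be its annihilator in the center $Z$ of $U$, and let $U_\nu=U/\fm_\nu U$.

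A {\bf Harish-Chandra bimodule} is a $U$-bimodule which is locally finite for the adjoint action and finitely generated on one side (and hence on both). If $Z$ acts on one side through a finite dimensional quotient, then it has finite length, and each irreducible representation of $G$ has finite multiplicity in it \cite[Kap.~6]{Jantzen}.

\begin{definition}
A {\bf Dixmier algebra} is an algebra $A$ with a homomorphism $U\to A$ such that $A$ is a Harish-Chandra bimodule and the image of $Z$ is finite dimensional.
\end{definition}

Such an algebra is Noetherian, and the adjoint action integrates to an action of $G$. Let $\cH(A)$ be the category of finitely generated $G$-equivariant right $A$-modules. If $m\mapsto \xi(m)$ is the derivative of the $G$-action on such a module, then $\xi m:=\xi(m)+m\xi$ defines a left action of $U$ commuting with $A$. In this way, $\cH(A)$ is the category of $(U,A)$-bimodules which are Harish-Chandra bimodules over $U$.

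Thus $\cH(A)$ has finite length and finite dimensional Hom spaces. Its projective objects are the summands of the modules $V\otimes A$, for $V$ a finite dimensional representation. Their Grothendieck group $K_0^G(A)$ is an $R(G)$-module. The category $\cH(A)$ is the direct sum, over central characters, of the subcategories $\cH_\nu(A)$ on which $\fm_\nu$ acts nilpotently on the left.

\subsection{Projective functors}

Fix a coset $\fc\in\fh^*/\Lambda$ and let $W_\fc\subset W$ be its stabilizer. The roots $\alpha$ with $\langle\fc,\alpha^\vee\rangle\subset\Z$ form a root system. Let $\Pi$ be its simple roots and $W_\fc^\circ$ its Weyl group, which is normal in $W_\fc$. The stabilizer $W_\eta$ of any $\eta\in\fc$ is generated by reflections, so it lies in $W^\circ_\fc$. We call $\eta$ {\bf regular} if $W_\eta=1$, and {\bf dominant} if $\langle\eta,\alpha^\vee\rangle\geq0$ for all $\alpha\in\Pi$. The central characters of weights in $\fc$ correspond to the $W_\fc$-orbits $o\subset\fc$.

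Fix a regular dominant $\lambda\in\fc$. Recall that a {\bf projective functor} is a summand of a functor $V\otimes-$ on $Z$-finite $U$-modules. By functoriality, these act on $\cH(A)$, and they preserve projective objects. Write $\mathcal{L}(M,M')$ for the space of linear maps $M\to M'$ which are locally finite for the adjoint action. We need the following results of Bernstein and Gelfand.

\begin{theorem}[{\cite[3.3, 3.4, 5.9]{BG}, \cite[Kap.~6]{Jantzen}}]\label{th:BG}\hfill
\begin{enumerate}
\item Projective functors are exact and closed under composition, and each projective functor $\theta$ has a projective biadjoint $\theta^*$. The action on the classes $e^\nu=[M(\nu)]$ identifies the split Grothendieck group of projective functors from the central character of $o$ to that of $o'$ with $\Hom_{W_\fc}(\Z[o],\Z[o'])$.
\item The functor $-\otimes_U M(\lambda)$ is an equivalence from $\cH(U_\lambda)$ to the modules in $\cO$ with weights in $\fc$, with inverse $\mathcal{L}(M(\lambda),-)$. Each indecomposable projective of $\cH(U_\lambda)$ is $\theta(U_\lambda)$ for an indecomposable projective functor $\theta$.
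\item For $\eta$ dominant, $U_\eta\cong\mathcal{L}(M(\eta),M(\eta))$.
\end{enumerate}
\end{theorem}

For dominant $\eta\in\fc$, we have the usual biadjoint translation functors $T_\lambda^\eta$ and $T_\eta^\lambda$. Their classes are the equivariant maps with
\begin{equation}\label{eq:translation}
[T_\lambda^\eta]\colon e^\lambda\mapsto e^\eta,\qquad [T_\eta^\lambda]\colon e^\eta\mapsto\sum_{y\in W_\eta}e^{y\lambda}.
\end{equation}
The next lemma is the translation principle, in the form we will use it.

\begin{lemma}\label{lem:translation}
Let $\Theta_\eta=T_\lambda^\eta(U_\lambda)$. Then $U_\eta\cong\End_{U_\lambda}(\Theta_\eta)$. Moreover, $T_\eta^\lambda$ sends the indecomposable projectives of $\cH_\eta(A)$ to pairwise non-isomorphic indecomposable projectives of $\cH_\lambda(A)$.
\end{lemma}

\begin{proof}
The equivalence of Theorem \ref{th:BG}(2) commutes with $V\otimes-$ and sends $\Theta_\eta$ to $M(\eta)$. Comparing maps from each $V$, we find that $\End_{U_\lambda}(\Theta_\eta)\cong\mathcal{L}(M(\eta),M(\eta))\cong U_\eta$.

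On $(U_\lambda,A)$-bimodules, $T_\lambda^\eta$ is tensor product with the projective right module $\Theta_\eta$. By the first claim, up to Morita equivalence this is truncation by an idempotent, with target the $(U_\eta,A)$-bimodules. It thus induces a bijection from the simple bimodules it doesn't kill to the simple $(U_\eta,A)$-bimodules. The inverse sends $Y$ to the unique simple quotient of $\Hom_{U_\lambda}(\Theta_\eta,U_\lambda)\otimes_{U_\eta}Y$, so Harish-Chandra bimodules correspond to each other. The second claim follows by adjunction.
\end{proof}

\subsection{Relation to category $\cO$}

Let $L_\fc$ be the Grothendieck group of projectives in $\cH_\lambda(A)$.

\begin{lemma}\label{lem:count}
The number $r(A)$ is finite and equals $\sum_\fc[W:W_\fc]\rk L_\fc$, where the sum is over representatives of the $W$-orbits in $\fh^*/\Lambda$.
\end{lemma}

\begin{proof}
Each simple $A$-module in $\cO$ is a quotient of some $A\otimes_UM(\nu)$. These modules have finite length and only finitely many are non-zero, so $r(A)$ is finite.

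The weights of a simple $A$-module in $\cO$ lie in a single coset $\fc$. The two functors of Theorem \ref{th:BG}(2) preserve a left action of $A$ extending that of $U$, and the unit and counit are $A$-linear. So the simple modules with weights in $\fc$ correspond to the simple equivariant left $A$-modules killed on the right by $\fm_\lambda$. Taking projective covers and applying $\Hom_A(-,A)$, we see that there are $\rk L_\fc$ of these. Each of the $[W:W_\fc]$ conjugates of $\fc$ contains a regular dominant weight with the same central character as $\lambda$, and so contributes the same number.
\end{proof}

\subsection{The equivariant Grothendieck group}

For an orbit $o\subset\fc$, let $P_o$ be the Grothendieck group of projectives in $\cH(A)$ with the corresponding central character. By Theorem \ref{th:BG}(1), each equivariant map $\Z[o]\to\Z[o']$ induces a map $P_o\to P_{o'}$, compatibly with sums and composition. In particular, we can let $x\in W_\fc$ act on $L_\fc$ through the equivariant map $e^\lambda\mapsto e^{x^{-1}\lambda}$.

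\begin{proposition}\label{prop:invariants}
There is an isomorphism of $R(G)$-modules
\[\bigoplus_{o\subset\fc}P_o\cong(L_\fc\otimes\Z[\fc])^{W_\fc}.\]
For each $\alpha\in\Pi$, the invariants $L_\fc^{s_\alpha}$ are spanned by a subset of the basis of indecomposable projectives.
\end{proposition}

\begin{proof}
For $\nu\in o$, let $\psi_\nu\colon\Z[o]\to\Z[W_\fc\lambda]$ be the equivariant map with $\psi_\nu(e^\nu)=\sum_{y\in W_\nu}e^{y\lambda}$. An equivariant map to $\Z[W_\fc\lambda]$ is determined by its $e^\lambda$-coefficient, and that of $\psi_\nu(z)$ is the $e^\nu$-coefficient of $z$. It follows that $x\cdot\psi_\nu=\psi_{x\nu}$. It also follows that $\psi_{\nu'}f=\sum_\nu f_{\nu'\nu}\psi_\nu$ for any equivariant $f\colon \Z[o]\to\Z[o']$ with matrix $(f_{\nu'\nu})$. Thus
\[p\mapsto\sum_{\nu\in o}\psi_\nu(p)\otimes e^\nu\]
maps $P_o$ to $(L_\fc\otimes\Z[o])^{W_\fc}$ and commutes with all such $f$. Since $V\otimes-$ acts on $\Z[\fc]$ by multiplication by the character of $V$, the sum of these maps is $R(G)$-linear.

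If $\eta\in o$ is dominant, then the $e^\eta$-coefficient identifies the target with $L_\fc^{W_\eta}$, and our map with $[T_\eta^\lambda]$. By \eqref{eq:translation}, $[T_\eta^\lambda][T_\lambda^\eta]=\sum_{y\in W_\eta}y$, so the image has finite index. By Lemma \ref{lem:translation}, the map is injective and its image is spanned by a subset of the basis. It is therefore an isomorphism.

For the last claim, we need a dominant $\eta\in\fc$ with $W_\eta=\{1,s_\alpha\}$. Since $\langle\Lambda,\alpha^\vee\rangle=\Z$, some element of $\fc$ is orthogonal to $\alpha^\vee$. Add to it a large multiple of an element of $\Lambda$ which is orthogonal to $\alpha^\vee$ and positive on the other coroots of $\Pi$.
\end{proof}

This last property is enough to make the invariants projective.

\begin{lemma}\label{lem:lattice}
Let $L$ be a $\Z[W_\fc]$-module with a finite $\Z$-basis such that, for each $\alpha\in\Pi$, a subset of the basis spans $L^{s_\alpha}$. Then $(L\otimes\Z[\fc])^{W_\fc}$ is a finitely generated projective $R(G)$-module of rank $[W:W_\fc]\rk L$.
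\end{lemma}

The proof is in Section \ref{sec:proofs}. Combining the last three results, we obtain:

\begin{theorem}\label{th:projective}
For any Dixmier algebra $A$, the $R(G)$-module $K_0^G(A)$ is finitely generated and projective of rank $r(A)$.
\end{theorem}

\section{Change of group}\label{sec:change}

\subsection{Coefficients in a category}

In this section, a {\bf category} is a small idempotent complete $\C$-linear stable $\infty$-category. Let $K$ be non-connective $K$-theory \cite{BGT}, and let $\KH(\cC)$ be the realization of the simplicial spectrum $K(\cC\otimes\Perf(\Delta^\bullet))$, where $\Delta^n$ is the algebraic simplex. Like $K$, the functor $\KH$ sends exact sequences of categories to cofiber sequences, commutes with filtered colimits, and is additive in exact triangles of functors. In addition, the evaluations at $t=0$ and $t=1$ induce the same map $\KH_*(\cC[t])\to\KH_*(\cC)$, where $\cC[t]=\cC\otimes\Perf(\C[t])$.

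For a linear algebraic group $H$, an {\bf $H$-category} will mean a module category over $\Perf(BH)$. If $Y$ is an $H$-scheme with an ample equivariant line bundle, let
\[\cC(Y)=\cC\otimes_{\Perf(BH)}\Perf([Y/H]).\]
We define $\cC(Y\on Y')$ in the same way, using complexes supported on an invariant closed subset $Y'$. For a subgroup $H'\subset H$, we write $\cC_{H'}=\cC(H/H')$.

The stacks $[Y/H]$ are perfect, and $\Perf$ takes their fiber products to tensor products \cite{BZFN}. In particular, $\cC(Y\times Y')=\cC(Y)(Y')$. Likewise, if $H$ acts on $Y$ through a homomorphism $H\to H''$, we can compute $\cC(Y)$ by regarding $\cC$ as an $H''$-category.

Let $\widehat{\cC}(Y)$ be the ind-completion of $\cC(Y)$. Pullback, pushforward and local cohomology are colimit preserving $\QCoh(BH)$-linear functors. They therefore induce functors on the categories $\widehat\cC(Y)$, with the same adjunctions and exact triangles. For example,
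\begin{equation}\label{eq:localization}
\cC(Y\on Y')\to\cC(Y)\to\cC(Y\setminus Y')
\end{equation}
is an exact sequence of categories.

The example we care about is the $G$-category $\cC=\Perf^G(A)$ of compact $A$-modules in $\QCoh(BG)$. By definition $\KH^G(A)=\KH(\cC)$, and for the trivial subgroup we have $\cC_1=\Perf(A)$.

\subsection{The affine line}

Let $\Aff$ be the group of maps $x\mapsto ax+b$, acting on $\bP^1$, and let $i$ be the inclusion of the fixed point $\infty$.

\begin{proposition}\label{prop:infinity}
For any $\Aff$-category $\cC$, the map $i_*\colon\KH(\cC)\to\KH(\cC(\bP^1\on\infty))$ is an equivalence.
\end{proposition}

We postpone the proof to Section \ref{sec:proofs}.

\begin{corollary}\label{cor:line}
Let $H$ act on $\bA^1$ by affine maps, and let $\cC$ be an $H$-category. Then pullback is an equivalence $\KH(\cC)\to\KH(\cC(\bA^1))$. If $H$ fixes $0$, then pushforward is an equivalence $\KH(\cC)\to\KH(\cC(\bA^1\on0))$.
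\end{corollary}

\begin{proof}
Regard $\cC$ as an $\Aff$-category. The line bundles $\cO(-\infty)$ and $\cO$ give a semi-orthogonal decomposition of $\cC(\bP^1)$ into two copies of $\cC$, and on $\KH_*$ we have $i_*=[\cO]-[\cO(-\infty)]$. The first claim now follows from \eqref{eq:localization} and Proposition \ref{prop:infinity}. The second is Proposition \ref{prop:infinity} in the coordinate $1/x$.
\end{proof}

\subsection{Comparison with the maximal torus}

\begin{proposition}\label{prop:torus}
For any $G$-category $\cC$, restriction induces an isomorphism
\[R(T)\otimes_{R(G)}\KH_*(\cC)\cong\KH_*(\cC_T).\]
\end{proposition}

\begin{proof}
{\bf From $G$ to $B$}: Let $\pi\colon G/B\to\Spec\C$. The $R(G)$-module $K_0^G(G/B)=R(T)$ is free \cite{Steinberg}. By \cite[Prop.~1.6]{KL}, it has bases $\{e_w\}$ and $\{f_w\}$ such that $\pi_*(e_wf_{w'})=\delta_{w,w'}$ and such that the diagonal has class $\sum_w e_w\boxtimes f_w$ in $K_0^G(G/B\times G/B)$. Consider the maps
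\[(a_w)\mapsto\sum_we_w\cdot\pi^*a_w,\qquad z\mapsto(\pi_*(f_w\cdot z))_w\]
between $\KH_*(\cC)^{\oplus W}$ and $\KH_*(\cC(G/B))$. One composite is the identity by the projection formula. For the other, note that each equivariant perfect complex on $G/B\times G/B$ defines an endofunctor of $\cC(G/B)$. By additivity, its action on $\KH_*$ only depends on the class of the complex, so the formula for the diagonal shows that this composite is the identity too.

{\bf From $B$ to $T$}: Removing root subgroups in order of increasing height gives a chain $B=H_0\supset H_1\supset\dots\supset H_N=T$, where $H_k$ acts on $H_k/H_{k+1}\cong\bA^1$ by affine maps. Since $\cC_{H_k}(H_k/H_{k+1})=\cC_{H_{k+1}}$, each restriction is an equivalence on $\KH$ by Corollary \ref{cor:line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
We prove the result for any $G$-category $\cC$. Let $T$ act on $\bA^\ell$ so that the weights $\chi_1,\dots,\chi_\ell$ of the coordinates are a basis of $\Lambda$. For $J\subset\{1,\dots,\ell\}$, let $Y_J$ be the subspace where the coordinates in $J$ vanish. The spectra $\KH(\cC_T(\bA^\ell\on Y_J))$ form a cube, whose maps enlarge the support. Applying \eqref{eq:localization} one coordinate at a time, we see that its total cofiber is $\KH(\cC_T(T))=\KH(\cC_1)$.

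Applying Corollary \ref{cor:line} in the same way, the functor $X\mapsto X\otimes\cO_{Y_J}$ identifies each vertex with $\KH(\cC_T)$. By the Koszul resolution, the edges in direction $k$ induce multiplication by $1-\chi_k$ on homotopy groups. The first page of the spectral sequence of the cube is thus a Koszul complex, and
\[E^2_{p,q}=\Tor_p^{R(T)}(\Z,\KH_q(\cC_T))\cong\Tor_p^{R(G)}(\Z,\KH_q(\cC)).\]
The isomorphism holds by Proposition \ref{prop:torus} and the flatness of $R(T)$ over $R(G)$. The spectral sequence converges because the filtration is finite.
\end{proof}

\subsection{The case of Dixmier algebras}

\begin{proof}[Proof of Theorem \ref{thA}]
Since $G$ is reductive, $\Perf^G(A)$ is the filtered union of the categories $\Perf(\End_{\cH(A)}(X))$, for $X$ projective in $\cH(A)$. These algebras are finite dimensional, and $\KH$ of a ring is unchanged by killing a nilpotent ideal \cite[Th.~2.3]{WeibelKH}. Hence the product map
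\[K_q(\C)\otimes K_0^G(A)\to\KH^G_q(A)\]
is an isomorphism of $R(G)$-modules. By Theorem \ref{th:projective}, the spectral sequence of Theorem \ref{thC} is then concentrated in the column $p=0$, and $\Z\otimes_{R(G)}K_0^G(A)\cong\Z^r$. So the composite
\begin{equation}\label{eq:assembly}
K_j(\C)\otimes\big(\Z\otimes_{R(G)}K_0^G(A)\big)\to K_j(A)\to\KH_j(A)
\end{equation}
is an isomorphism for all $j$.

The second map is thus split surjective, and its kernel $F_j(A)$ is the $j$th homotopy group of the fiber of $K(A)\to\KH(A)$. For a $\Q$-algebra, this map is an equivalence with $\Z/m$ coefficients for all $m$ \cite[Prop.~1.6]{WeibelKH}, so $F_j(A)$ is uniquely divisible.
\end{proof}

\section{Quotients of the enveloping algebra}\label{sec:quotients}

\subsection{Polynomial extensions}

Fix $m$, and for a $\C$-algebra $E$ and $j\leq0$, let $N_j(E)$ be the cokernel of the split injection $K_j(E)\to K_j(E[t_1,\dots,t_m])$. We'll use four standard properties of these groups.
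\begin{enumerate}
\item[(N1)] They are $\Q$-vector spaces \cite{WeibelNK}. An $(E,E')$-bimodule which is finitely generated and projective over $E'$ induces a map $N_j(E)\to N_j(E')$. This map is additive in short exact sequences of such bimodules.
\item[(N2)] They are unchanged by killing a nilpotent ideal.
\item[(N3)] If $P$ is a finitely generated projective $E$-module with trace ideal $J$, and $E'=\End_E(P)$, there is an exact sequence
\[N_j(E')\to N_j(E)\to N_j(E/J)\to N_{j-1}(E').\]
\item[(N4)] $N_j(U_\lambda)=0$ for $\lambda$ regular.
\end{enumerate}
To see (N3), note that the quotient of $\Perf(E)$ by $\Perf(E')$ is generated by one object, whose endomorphism algebra $\mathcal{Q}$ is connective with $\pi_0\mathcal{Q}=E/J$. The $K$-groups of such an algebra in degrees $\leq0$ are those of $\pi_0$ \cite[Th.~9.53]{BGT}, and the same applies after adjoining variables. Property (N4) holds because $U_\lambda$ is Noetherian of finite global dimension \cite[Th.~3.9]{HS}.

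Our plan is to transfer (N4) from $U_\lambda$ to the other quotients of $U$, one prime ideal at a time.

\subsection{Supports}\label{sec:supports}

Fix a regular dominant $\lambda$. The algebra $U_\lambda$ has finitely many prime ideals $\fp$, and we let $d(\fp)$ be the Gelfand-Kirillov (GK) dimension of $U_\lambda/\fp$. We will use two facts from \cite[Ch.~3 and 5]{KrL}. First, a proper quotient of a prime Noetherian algebra of finite GK dimension has smaller GK dimension. Second, if a bimodule is finitely generated on both sides, then the quotients by its left and right annihilators both have the same GK dimension as the bimodule.

For a projective object $X$ of $\cH(U_\lambda)$, let
\[E_X=\End_{U_\lambda}(X),\qquad\supp X=\{\fp\mid X\fp\neq X\}.\]
The algebra $E_X$ is a corner of some $\End(V)\otimes U_\lambda$, and the left action of $U$ on $X$ makes it a Dixmier algebra. Its prime ideals are in order preserving bijection with $\supp X$ \cite[\S3.6]{MR}. The prime quotient attached to $\fp$ is $\End_{U_\lambda}(X/X\fp)$, which has GK dimension $d(\fp)$.

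The set $\supp X$ is closed under passing to smaller primes, and every set of primes with this property is a support. Indeed, a simple subobject of $U_\lambda/\fp$ has right annihilator $\fp$, so its projective cover has support $\{\fq\mid\fq\subset\fp\}$.

\begin{lemma}\label{lem:sequence}
If $\supp X'\subset\supp X$, then there is an ideal $J\subset E_X$ and an exact sequence
\[N_j(E_{X'})\to N_j(E_X)\to N_j(E_X/J)\to N_{j-1}(E_{X'}),\]
where the primes containing $J$ correspond to $\supp X\setminus\supp X'$.
\end{lemma}

\begin{proof}
Let $\mathfrak{t}$ be the trace ideal of $X$. The right annihilator of a simple quotient of $X'/X'\mathfrak{t}$ in $\cH(U_\lambda)$ would be a prime in $\supp X'\setminus\supp X$. Hence $X'=X'\mathfrak{t}$, and $X'$ is a summand of some $X^{\oplus n}$ as a $U_\lambda$-module. Now apply (N3) to the projective $E_X$-module $\Hom_{U_\lambda}(X,X')$. Its trace ideal $J$ consists of the endomorphisms factoring through sums of copies of $X'$. These all vanish modulo $\fp$ exactly when $X'=X'\fp$.
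\end{proof}

\begin{proposition}\label{prop:vanishing}
We have $N_j(E_X)=0$ for all projective $X\in\cH(U_\lambda)$ and all $j\leq0$.
\end{proposition}

This is the last of the results proved in Section \ref{sec:proofs}.

\begin{proof}[Proof of Theorem \ref{thB}]
We first show that $N_j(A)=0$ for $j\leq0$. Modulo a nilpotent ideal, $A$ is a finite product of quotients of algebras $U_\eta$ with $\eta$ dominant. By (N2), we may assume that $A$ is one such quotient. Choose a regular dominant $\lambda\in\eta+\Lambda$. By Lemma \ref{lem:translation}, $U_\eta=E_X$ for $X=\Theta_\eta$.

Choose $X'$ so that $\supp X\setminus\supp X'$ corresponds to the set of primes of $A$, and let $J$ be as in Lemma \ref{lem:sequence}. Then $A$ and $E_X/J$ agree modulo their nilpotent prime radicals. Lemma \ref{lem:sequence} and Proposition \ref{prop:vanishing} thus give $N_j(A)=0$.

This holds for all $m$, which proves (3). It also implies that $K_j(A)\cong\KH_j(A)$ for $j\leq0$ \cite[Prop.~1.5]{WeibelKH}. So the first map of \eqref{eq:assembly} is an isomorphism in these degrees, which proves (1) and (2).
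\end{proof}

\section{Proofs from Sections \ref{sec:dixmier}--\ref{sec:quotients}}\label{sec:proofs}

Three statements remain to be proved, and the three arguments are independent of each other. The first is modeled on Steinberg's construction of a basis of $R(T)$ \cite{Steinberg}.

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
{\bf Enlarging the lattice}: Write $W^\circ=W_\fc^\circ$. Let $\Lambda'\subset\Lambda\otimes\Q$ be generated by $\Lambda$ and the fundamental weights of the root system with simple roots $\Pi$. Let $\fc'=\fc+\Lambda'$ and $R'=\Z[\Lambda']^{W^\circ}$.

By the Pittie-Steinberg theorem \cite{Steinberg}, $\Z[\Lambda']$ is free of finite rank over $R'$, and $\Z[\Lambda]$ is free of finite rank over $R(G)$. Since $\Z[\Lambda']$ is also free of finite rank over $\Z[\Lambda]$, it follows that $R'$ is a finitely generated projective $R(G)$-module.

{\bf A basis over $R'$}: Let $M'=(L\otimes\Z[\fc'])^{W^\circ}$. For each basis vector $b\in L$, choose $\eta_b\in\fc'$ such that, for $\alpha\in\Pi$,
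\[\langle\eta_b,\alpha^\vee\rangle=\begin{cases}0&s_\alpha b=b,\\1&s_\alpha b\neq b.\end{cases}\]
Let $\Lambda'_+$ be the set of dominant elements of $\Lambda'$. The stabilizer $W^\circ_\eta$ of a dominant $\eta\in\fc'$ is generated by simple reflections. By our hypothesis, its invariants in $L$ are spanned by those $b$ with $\eta\in\eta_b+\Lambda'_+$. Thus $M'$ has the $\Z$-basis
\[p(b,\eta)=\sum_{y\in W^\circ/W^\circ_\eta}yb\otimes e^{y\eta},\qquad\eta\in\eta_b+\Lambda'_+.\]

The orbit sums $m_\kappa$ for $\kappa\in\Lambda'_+$ are a $\Z$-basis of $R'$. If $\kappa'\in W^\circ\kappa$, the dominant conjugate of $\eta+\kappa'$ is at most $\eta+\kappa$ in the dominance order, with equality exactly when $\kappa'\in W_\eta^\circ\kappa$. Therefore
\[m_\kappa\,p(b,\eta_b)=p(b,\eta_b+\kappa)+\big(\text{a combination of }p(b',\eta')\text{ with }\eta'<\eta_b+\kappa\big).\]
Only finitely many dominant weights lie below a given one, so the elements $p(b,\eta_b)$ are a basis of $M'$ over $R'$. Since $\fc'$ is a union of $W^\circ$-stable cosets of $\Lambda$, the $R(G)$-module $M=(L\otimes\Z[\fc])^{W^\circ}$ is a summand of $M'$. It is thus finitely generated and projective.

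{\bf The remaining symmetries}: We want the invariants in $M$ of $\Omega=W_\fc/W^\circ$. This group acts freely on $\fc/W^\circ$, since the stabilizers of points of $\fc$ lie in $W^\circ$. So $M$ is a free $\Z[\Omega]$-module and has no higher cohomology. The standard cochain complex is then an exact sequence of $R(G)$-modules
\[0\to M^\Omega\to M\to M^{\oplus|\Omega|}\to M^{\oplus|\Omega|^2}\to\cdots.\]
As $R(G)$ has finite global dimension, $M^\Omega$ is projective.

Finally, let $\mathbb{K}$ be the fraction field of $\Z[\Lambda]$. Extending scalars from $R(G)$ to $\mathbb{K}^W$ turns $L\otimes\Z[\fc]$ into a $\mathbb{K}$-vector space of dimension $\rk L$, with a semilinear action of $W_\fc$. By Galois descent, its invariants have dimension $\rk L$ over $\mathbb{K}^{W_\fc}$, and hence dimension $[W:W_\fc]\rk L$ over $\mathbb{K}^W$.
\end{proof}

\begin{remark}
When $\fc=\Lambda$, we have $\Lambda'=\Lambda$ and $\Omega=1$. For $L=L_\fc$, each $p(b,\eta_b)$ is then the class of an indecomposable projective, namely the one on the deepest wall from which $b$ can be translated out. So for a primitive quotient $A$ with integral central character, these modules are an explicit basis of $K_0(A)$.
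\end{remark}

We turn next to the affine line. Let $y=1/x$, and let $Z_n=\Spec\C[y]/(y^n)\subset\bP^1$, with inclusions $\iota_n\colon Z_1\to Z_n$ and $i_n\colon Z_n\to\bP^1$. Let $\cN_n$ be the thick subcategory of $\widehat\cC(Z_n)$ generated by the objects $\iota_{n*}X$ for $X\in\cC$. Pushforward gives functors
\[\cC=\cN_1\to\cN_2\to\cdots\to\cC(\bP^1\on\infty).\]

\begin{lemma}\label{lem:colimit}
The functor $\varinjlim\cN_n\to\cC(\bP^1\on\infty)$ is an equivalence.
\end{lemma}

\begin{proof}
An equivariant coherent sheaf supported at $\infty$ has a finite filtration by sheaves pushed forward from $Z_1$. So both sides are generated by the image of $\cC$, and it suffices to compare mapping spectra between objects of this image.

Let $\mathcal{T}_n=\iota_n^*\iota_{n*}\C$ and $\mathcal{T}_\infty=i^*i_*\C$, as objects of $\QCoh(B\Aff)$. By adjunction, we must show that
\[\varinjlim_n\Hom(X\otimes\mathcal{T}_n,X')\to\Hom(X\otimes\mathcal{T}_\infty,X')\]
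is an equivalence for $X,X'\in\cC$. This holds if the cones $\mathcal{T}'_n$ of $\mathcal{T}_\infty\to\mathcal{T}_n$ form a pro-zero system.

The homology of $\mathcal{T}_n$ is $\Tor_*^{\C[y]/(y^n)}(\C,\C)$. For $n\geq2$, each of these groups is one dimensional, with $\Tor_{2k}$ in $y$-degree $kn$ and $\Tor_{2k+1}$ in $y$-degree $kn+1$. The homology of $\mathcal{T}'_n$ consists of the groups with $k\geq1$. The maps $\mathcal{T}'_{n+1}\to\mathcal{T}'_n$ preserve $y$-degree, so they vanish on homology. The category of rational representations of $\Aff$ is hereditary, since we are in characteristic $0$, and so the composite of any two such maps is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinity}]
Pushforward to a point is a left inverse of $i_*$. By Lemma \ref{lem:colimit}, it remains to show that for each $n\geq2$, the image of $i_{n*}$ on $\KH_*(\cN_n)$ lies in the image of $i_*$.

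{\bf An invariant family of divisors}: Write $u$ for the coordinate on $Z_n$, and keep $x,y$ for the coordinates on $\bP^1$. Let $\Aff$ act trivially on $\bA^1_t=\Spec\C[t]$. Since $u^n=0$, the binomial series
\[(1-ux)^t=\sum_{k<n}\binom tk(-ux)^k\]
is a unit in $\C[u,t,x]/(u^n)$. Consider the Cartier divisor
\[D=\operatorname{div}\big((1-ux)^t\big)+n\cdot\infty\qquad\text{on }Z_n\times\bA_t^1\times\bP^1.\]
It is supported at $y=0$, where it is cut out by $\sum_{k<n}\binom tk(-u)^ky^{n-k}$. This polynomial is monic in $y$, so $D$ is effective, and finite and flat over $Z_n\times\bA_t^1$.

The group $\Aff$ acts by $x\mapsto ax+b$ and $u\mapsto u/(a+bu)$. This sends
\[1-ux\ \mapsto\ \frac{1-ux}{1+bu/a},\qquad(1-ux)^t\ \mapsto\ (1-ux)^t\,(1+bu/a)^{-t}.\]
The last factor is a unit which doesn't involve $x$, so $D$ is invariant.

{\bf The homotopy}: The kernel $\cO_D$ defines a functor $\widehat\cC(Z_n)\to\widehat\cC(\bA_t^1\times\bP^1)$. The fiber of $D$ over $u=0$ is $\{y^n=0\}$, so by flatness this functor sends $\iota_{n*}X$ to $X\otimes\cO_{\bA^1_t\times Z_n}$. It therefore restricts to a functor
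\[\cN_n\to\cC(\bP^1\on\infty)[t].\]
Its specializations at $t=0$ and $t=1$ induce the same map on $\KH_*$. Their kernels are the structure sheaves of
\[D_0=\{y^n=0\},\qquad D_1=\{y^{n-1}(y-u)=0\}.\]

{\bf The two ends}: The sheaf $\cO_{D_0}$ has an equivariant filtration whose subquotients are line bundles on $Z_n\times\infty$. The sheaf $\cO_{D_1}$ surjects onto the structure sheaf of the graph $\{y=u\}$ of $i_n$, and the kernel of this surjection has a filtration of the same kind.

The graph induces the functor $i_{n*}$. A line bundle on $Z_n\times\infty$ induces the functor which tensors with it, pushes forward to a point, and applies $i_*$. The first two operations send $\cN_n$ to $\cC$, as we can check on generators. By additivity, the equality of the two ends writes $i_{n*}$ on $\KH_*(\cN_n)$ as a signed sum of maps factoring through $i_*$.
\end{proof}

For Proposition \ref{prop:vanishing}, we need a supply of bimodules to which (N1) applies. The following is known (see \cite[\S3]{BEG}), and we include the short argument.

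\begin{lemma}\label{lem:simple}
Let $S',S$ be simple Noetherian rings, and $Y$ an $(S',S)$-bimodule which is finitely generated on both sides. Then $Y$ is projective over $S$.
\end{lemma}

\begin{proof}
We use the basic properties of torsion-free modules over a prime Noetherian ring \cite[Ch.~7]{GW}. The $S$-torsion of $Y$ is finitely generated over $S'$, so its right annihilator is a non-zero ideal. Thus $Y$ is torsion-free over $S$ and embeds in some $S^n$. Dividing $S^n$ by a maximal submodule meeting $Y$ trivially gives a torsion-free module of the same uniform dimension as $Y$, which therefore embeds in $Y$. We obtain an injective $c\in C=\End_S(Y)$ which factors through $S^n$.

Since $Y/cY$ is torsion, right multiplication by $c$ is injective on $C$. Evaluation on generators embeds $C$ in a finite power of $Y$, so $C$ is a Noetherian left $S'$-module. Hence $C/Cc$ is torsion over $S'$, and $Cc$ contains the image of a non-zero element of $S'$. The elements of $S'$ whose action factors through a free $S$-module form an ideal. We have just seen that it is non-zero, so it contains $1$.
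\end{proof}

\begin{lemma}\label{lem:bimodule}
Let $E,S$ be Dixmier algebras. Suppose that $S$ is simple of GK dimension $d$, and that every prime quotient of $E$ has GK dimension at least $d$. Then any $(E,S)$-bimodule which is a Harish-Chandra bimodule over $U$ is projective over $S$.
\end{lemma}

\begin{proof}
Such a bimodule has finite length, so we may assume that it is simple. Its left annihilator $\fq$ is then prime, and $E/\fq$ has GK dimension $d$. No prime can strictly contain $\fq$, so $E/\fq$ is simple and Lemma \ref{lem:simple} applies.
\end{proof}

The use we make of this for projective functors is parallel to a projectivity theorem for $2$-representations of Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite{KMMZ}.

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
We induct on the size of $\supp X$; if it is empty, then $X=0$. Choose $\fp\in\supp X$ with $d=d(\fp)$ minimal. Then $\fp$ is maximal in $\supp X$, so $S=\End_{U_\lambda}(X/X\fp)$ is simple. Apply Lemma \ref{lem:sequence} with $\supp X'=\supp X\setminus\{\fp\}$. The map $E_X/J\to S$ has nilpotent kernel and $N_j(E_{X'})=0$ by induction, so $N_j(E_X)\to N_j(S)$ is injective. We will show that it is zero.

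Let $M=\Hom_{U_\lambda}(X,U_\lambda/\fp)$. This is an object of $\cH(S)$ killed on the left by $\fm_\lambda$, and $X\otimes_{U_\lambda}M\cong S$ as an $(E_X,S)$-bimodule.

{\bf An idempotent}: Call a projective functor from the central character of $\lambda$ to itself {\bf deep} if it kills every object of $\cH_\lambda(U_\lambda)$ of GK dimension less than $d$. Projective functors don't increase GK dimension, so deep functors are closed under summands and under composition on either side with projective functors. They are also closed under adjoints, since $\Hom(\theta^*Y,\theta^*Y)=\Hom(Y,\theta\theta^*Y)$.

By Theorem \ref{th:BG}(1), the rational split Grothendieck ring of projective endofunctors is isomorphic to $\Q[W_\fc]$, and so is semisimple. The ideal spanned by the deep functors thus has an identity element
\[\varepsilon=\sum_ka_k[\theta_k],\qquad a_k\in\Q,\quad\theta_k\text{ deep},\]
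and $\varepsilon^*=\varepsilon$.

{\bf The class of $M$}: We claim that in the rational Grothendieck group of the finite length category $\cH(S)$,
\begin{equation}\label{eq:class}
[M]=\sum_ka_k[\theta_kM].
\end{equation}
Let $Y\in\cH_\lambda(U_\lambda)$ be simple of GK dimension at least $d$, with projective cover $\theta(U_\lambda)$. Each prime $\fq\in\supp\theta(U_\lambda)$ is contained in the right annihilator of $Y$, so $d(\fq)\geq d$. Hence $\theta Y'=\theta(U_\lambda)\otimes_{U_\lambda}Y'$ vanishes for every simple $Y'$ of GK dimension less than $d$. That is, $\theta$ is deep, and $\varepsilon^*[\theta]=[\theta]$. It follows that
\begin{align*}
\sum_ka_k\,[\theta_k(U_\lambda/\fp):Y]&=\sum_ka_k\dim\Hom_{\cH(U_\lambda)}\big(\theta_k^*\theta(U_\lambda),U_\lambda/\fp\big)\\
&=\dim\Hom_{\cH(U_\lambda)}\big(\theta(U_\lambda),U_\lambda/\fp\big)=[U_\lambda/\fp:Y].
\end{align*}
So $[U_\lambda/\fp]-\sum_ka_k[\theta_k(U_\lambda/\fp)]$ is a combination of simples of GK dimension less than $d$. The right annihilators of these simples are not in $\supp X$, so the exact functor $\Hom_{U_\lambda}(X,-)$ kills them. This functor commutes with projective functors, and \eqref{eq:class} follows.

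{\bf Factoring through a thickening of $U_\lambda$}: Choose $n$ so that $\tilde U=U/\fm_\lambda^nU$ acts on all the modules $\theta_kM$. By (N2) and (N4), we have $N_j(\tilde U)=0$.

Since $\theta_k$ is deep, every $\fq\in\supp\theta_k(U_\lambda)$ has $d(\fq)\geq d$. Now $\theta_kM=\theta_k(U_\lambda)\otimes_{U_\lambda}M$ is an $(E_{\theta_k(U_\lambda)},S)$-bimodule, so it is projective over $S$ by Lemma \ref{lem:bimodule}. It thus induces a map $N_j(\tilde U)\to N_j(S)$.

By lifting idempotents, choose a projective $\tilde X\in\cH(\tilde U)$ with $\tilde X/\tilde X\fm_\lambda\cong X$. The Dixmier algebra $\tilde E=\End_{\tilde U}(\tilde X)$ surjects onto $E_X$ with nilpotent kernel. By Lemma \ref{lem:bimodule} again, the exact functor $\tilde X\otimes_{\tilde U}-$ sends every object of $\cH(S)$ killed by $\fm_\lambda^n$ to an $(\tilde E,S)$-bimodule which is projective over $S$. By (N1), the resulting map $N_j(\tilde E)\to N_j(S)$ only depends on the composition factors of the object.

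The object $M$ gives the natural map $N_j(\tilde E)\cong N_j(E_X)\to N_j(S)$. Each object $\theta_kM$ gives a map which factors through $N_j(\tilde U)=0$. By \eqref{eq:class}, the natural map is zero.
\end{proof}

\appendix

\section{Examples}\label{app}

\subsection{Minimal primitive quotients}

The simple highest weight modules over $U_\eta$ are indexed by the orbit $W\eta$, so $r(U_\eta)=[W:W_\eta]$, in agreement with \cite{Hodges,HP}. At the most singular point $\eta=0$, we have $K_0(U_0)\cong\Z$. Since $U_0$ is a Noetherian domain, the rank is such an isomorphism, and every finitely generated projective $U_0$-module is stably free.

\subsection{A non-zero divisible summand}

Let $\fg=\mathfrak{sl}_2$. Then $U_0=\End_{U_\rho}(\Theta_0)$, and the quotient of $U_\rho$ by the trace ideal of $\Theta_0$ is $\C$. The algebra $\mathcal{Q}$ from the justification of (N3) has $\pi_0\mathcal{Q}=\C$ and
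\[\pi_1\mathcal{Q}\cong\Tor_2^{U_\rho}(\C,\C)\cong H_2(\bP^1;\C)\cong\C,\]
where the middle isomorphism comes from Beilinson-Bernstein localization. By \cite[Prop.~1.2]{Waldhausen}, $\pi_2$ of the fiber of $K(\mathcal{Q})\to K(\C)$ is $\pi_1\mathcal{Q}$. On the other hand, $\KH(\mathcal{Q})\simeq K(\C)$ by \cite{LT}, and $K(U_\rho)\simeq\KH(U_\rho)$. The localization sequence now gives
\[K_1(U_0)\cong\C^*\oplus\C.\]

\subsection{The minimal orbit}

Let $\fg$ be simple and simply laced of rank $\ell$, let $s$ be a simple reflection, and let $I$ annihilate the simple quotient of $M(s\rho)$. The simple highest weight modules killed by $I$ are the trivial module and those indexed by the left cell of $s$, which has $\ell$ elements. Thus $K_0(U/I)\cong\Z^{\ell+1}$. For example, in type $E_8$ we have $K_0(U/I)\cong\Z^9$, and the torsion in each positive odd $K$-group is $(\Q/\Z)^9$.

\subsection{Lie superalgebras}

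Let $\tilde\fg$ be a finite dimensional Lie superalgebra with semisimple even part $\fg$, such as $\mathfrak{osp}(m|2n)$ for $m\neq2$. The quotient of $U(\tilde\fg)$ by the annihilator of any module in category $\cO$ is a Dixmier algebra for $\fg$, so Theorem \ref{thA} applies to it. Here $r$ counts simple modules in $\cO$ without regard to a parity grading.

\end{document}
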